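\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Om}{\Omega}
\newcommand{\FNm}{\mathbf{F}_{N,\underline m}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} \ {\sl #2} \ }
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spt}{spt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A direct proof of droplet breakup]{A direct proof of droplet breakup in the liquid drop model with background potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{49Q20, 49Q10, 35Q70}
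\keywords{liquid drop model, droplet breakup, background potential, density estimate, generalized minimizer}

\begin{document}

\begin{abstract}
Alama, Bronsard, Choksi and Topaloglu showed that minimizers of the liquid drop energy in a weak long-range attractive potential break up into finitely many droplets, whose rescaled positions minimize an energy of point charges. We give a short proof, for all dimensions and exponents, which uses neither concentration-compactness nor any result on the problem without potential. A density estimate splits each minimizer exactly into bounded pieces. Their shapes and positions are then found by replacing or moving one piece. As in the original proof, boundary regularity is in general obtained away from the singularity of the potential. We extend it to that point in two cases.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$, exponents $0<p<s<d$ and a volume $M>0$. This note concerns the problem
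\[
 e_Z(M):=\inf\big\{\E_Z(\Om)\colon \Om\subset\Rd,\ |\Om|=M\big\},
\]
where $Z\geq0$, $\Per$ denotes the distributional perimeter, and
\[
 \E_Z(\Om):=\Per(\Om)+\int_\Om\!\int_\Om\frac{dx\,dy}{|x-y|^s}-Z\int_\Om\frac{dx}{|x|^p}.
\]
For $d=3$, $s=1$ and $Z=0$ this is Gamow's liquid drop model \cite{Ga} (see \cite{CMT} for a survey). That model has no minimizer of large volume, because a large drop gains by sending part of itself to infinity \cite{KM,LO}. The last term in $\E_Z$ is the attraction of a nucleus at the origin. It decays more slowly than the repulsion and so prevents this escape, as Alama, Bronsard, Choksi and Topaloglu proved in \cite{ABCT17} and \cite[Theorem 1]{ABCT}.

\begin{theorem}\label{thm:exist}
If $Z>0$, then $e_Z(M)$ has a minimizer.
\end{theorem}

The main theorem of \cite{ABCT} describes these minimizers as $Z\to0$. For positive masses $\underline m=(m^0,\dots,m^N)$, let
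\[
 \FNm(y):=\sum_{i\neq j}\frac{m^im^j}{|y_i-y_j|^s}-\sum_{i=1}^N\frac{m^i}{|y_i|^p}
\]
on $\Sigma_N:=\{y=(y_0,\dots,y_N)\in(\Rd)^{N+1}\colon y_0=0\}$. The first sum runs over ordered pairs in $\{0,\dots,N\}$, and $\FNm=+\infty$ if two points coincide.

\begin{theorem}\label{thm:main}
Let $Z_n>0$, $Z_n\to0$, and let $\Om_n$ be a minimizer for $e_{Z_n}(M)$. Along a subsequence there are an integer $N\geq0$, compact sets of finite perimeter $E^0,\dots,E^N$ with volumes $m^i>0$ adding up to $M$, and points $x_n^0=0,x_n^1,\dots,x_n^N$ with $|x_n^i-x_n^j|\to\infty$ for $i\ne j$, such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\big|\Om_n\,\triangle\,\bigcup_{i=0}^N(E^i+x_n^i)\big|\to0$;
\item $\E_0(E^i)=e_0(m^i)$ for $i=0,\dots,N$;
\item $Z_n^{1/(s-p)}x_n^i\to y_i$, where $(y_0,\dots,y_N)$ minimizes $\FNm$ over $\Sigma_N$;
\item away from the nucleus, and for every $\alpha\in(0,1)$, the reduced boundary $\partial^*\Om_n$ is of class $C^{1,\alpha}$ and $\partial^*\Om_n-x_n^i\to\partial^*E^i$ locally in $C^{1,\alpha}$.
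\end{enumerate}
\end{theorem}

The cases $N=0$ and $N\geq1$ are the alternatives (A) and (B) of \cite[Theorem 2]{ABCT}. Convergence in (d) has its usual meaning, recalled in Lemma~\ref{lem:reg}. ``Away from the nucleus'' means that the origin is removed from $\partial^*\Om_n$ and that, for $i=0$, the convergence takes place in $\Rd\setminus\{0\}$.

The statement in \cite{ABCT} does not mention this exception. Its proof, however, derives (d) from an almost minimality property that is established only outside a ball about the origin \cite[Lemma 10]{ABCT}, so it too gives (d) away from the nucleus. We do not remove the exception in general, since that requires information on the shape of $E^0$ (Remark~\ref{rem:nucleus}). We do remove it in the following cases.

\begin{proposition}\label{prop:nucleus}
Suppose that $E^0$ is a ball, or that $p>d-2$. Then a fixed ball about the origin lies in $E^0$ and in $\Om_n$ for all large $n$. In particular {\rm(d)} holds without exception.
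\end{proposition}

This covers all exponents when $d=2$. Minimizers of $\E_0$ are balls in every dimension when $s$ is small \cite[Theorem 2.11]{BC}. Recent preprints prove the same in dimension three, for $s=1$ \cite{CG} and for all $s$ \cite{DL}.

\medskip

The proof in \cite{ABCT} first decomposes arbitrary minimizing sequences, by iterating the compactness lemma of Frank and Lieb \cite{FL}. The minimality of small balls \cite{FFMMM} shows that there are finitely many pieces, and regularity theory removes the remainder. The positions are then found by matching two energy expansions, with the help of a separate compactness theorem for $\FNm$.

None of these steps is needed here. Being exact minimizers, the $\Om_n$ satisfy a uniform density estimate, so a bounded number of balls covers them. This gives finiteness, boundedness and the absence of a remainder at once. Replacing one piece by a competitor proves (b). Moving one piece to a vacant site gives a single inequality, \eqref{eq:key}, which rules out escape, collapse onto the nucleus and collision together, and (c) follows. Parts (a)--(c) rest on the isoperimetric inequality and basic properties of sets of finite perimeter. Regularity theory serves only for (d) and for choosing closed representatives of the $E^i$.

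The individual tools are known. Restoring the volume by a dilation is standard (cf.\ \cite{BC,ABCT}). The density estimate is classical \cite[Theorem 21.11]{Maggi} and was applied to liquid drops in \cite{KM,LO}. It is used to bound the number and size of the components of generalized minimizers in \cite{KMN,GNR}. The idea of bringing back distant mass when $p<s$ comes from \cite{ABCT17,ABCT}. The closest recent work is that of Deng, Hu and Luo \cite{DHL} on the case $d=3$, $s=1$, where the limiting droplets are known to be balls. They determine the number of droplets and recover the point energy by translating components \cite[Section 5.2]{DHL}. They also have versions of our Lemmas~\ref{lem:dil} and~\ref{lem:dens}, while they treat loss of compactness by the method of \cite{FL}. Our contribution is to show that these two lemmas and a few direct comparisons suffice, in the whole range of parameters and with no knowledge of the droplets.

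\section{Density estimates and existence}

We write $B_r(x)$ for open balls and $B_r=B_r(0)$, and we identify sets that differ by a null set. Sets converge \emph{globally} or \emph{locally} if their characteristic functions converge in $L^1$ or $L^1_{\rm loc}$. The closed set
\[
 \spt A:=\{x\colon |A\cap B_r(x)|>0\text{ for all }r>0\}
\]
contains almost all of $A$, and we put $\partial A:=\spt A\cap\spt A^c$. The constants $C,\lambda,\Lambda$ depend only on $d,s,p,M$ and an upper bound for $Z$. Let
\[
 \D(A,A'):=\int_A\!\int_{A'}\frac{dx\,dy}{|x-y|^s},\qquad \V(A):=\int_A\frac{dx}{|x|^p}.
\]

Comparison with a ball centered at $x$ gives $\int_A|x-y|^{-q}\,dy\leq C|A|^{1-q/d}$ for $q=p,s$. Hence, for sets of volume at most $2M$,
\begin{equation}\label{eq:basic}
 \V(A)\leq C|A|^{1-p/d},\qquad |\D(A,A)-\D(A',A')|\leq C|A\triangle A'|.
\end{equation}
So both terms are continuous, and $\E_Z$ is lower semicontinuous, under global convergence. If $A_0,\dots,A_N$ lie at positive distance from one another, then
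\begin{equation}\label{eq:add}
 \E_Z\Big(\bigcup_iA_i\Big)=\sum_i\E_Z(A_i)+\sum_{i\neq j}\D(A_i,A_j).
\end{equation}
Finally, if $|G|<\infty$, then
\begin{equation}\label{eq:cut}
 \E_0(G\cap B_r)\leq\E_0(G).
\end{equation}
Indeed, $\Per(G\cap B_r)+\Per(G\cup B_r)\leq\Per(G)+\Per(B_r)$, and the isoperimetric inequality gives $\Per(G\cup B_r)\geq\Per(B_r)$.

\begin{lemma}\label{lem:dil}
Let $Z\geq0$. Every set $F$ with $|F|\leq2M$ satisfies
\begin{equation}\label{eq:pen}
 e_Z(M)\leq\E_Z(F)+\lambda\,\big||F|-M\big|.
\end{equation}
If $\Om$ is a minimizer for $e_Z(M)$, then $\Per(\Om)\leq C$ and, for the same sets $F$,
\begin{equation}\label{eq:almost}
 \Per(\Om)\leq\Per(F)+\Lambda|\Om\triangle F|+Z\,\V(\Om\setminus F).
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be the value of $\E_0$ on a ball of volume $M$. Since $e_Z(M)\leq b$, we may assume that $\E_Z(F)\leq b$. By \eqref{eq:basic}, all three terms of $\E_Z(F)$ are then bounded by $C$. This applies in particular to $F=\Om$.

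If $|F|\leq M/2$, then \eqref{eq:pen} holds as soon as $\lambda M/2\geq b+C$. Otherwise dilate $F$ by $t=(M/|F|)^{1/d}$. The three terms are multiplied by $t^{d-1}$, $t^{2d-s}$ and $t^{d-p}$, and each of these differs from $1$ by at most $C\big||F|-M\big|$. Thus \eqref{eq:pen} follows from $e_Z(M)\leq\E_Z(tF)$. Inequality \eqref{eq:almost} follows from \eqref{eq:pen} and \eqref{eq:basic}.
\end{proof}

We include the proof of the classical density estimate.

\begin{lemma}\label{lem:dens}
Let $\Per(A)<\infty$, $x\in\spt A$ and $0<r\leq1/\omega$. If
\[
 \Per(A)\leq\Per(A\setminus B_t(x))+\omega|A\cap B_t(x)|\qquad\text{for }0<t<r,
\]
then $|A\cap B_r(x)|\geq|B_{r/4}|$.
\end{lemma}

\begin{proof}
The function $g(t)=|A\cap B_t(x)|$ is positive and Lipschitz on $(0,r]$. For almost every $t$, cutting along the sphere gives \cite[Lemma 15.12]{Maggi}
\[
 \Per(A\cap B_t(x))+\Per(A\setminus B_t(x))=\Per(A)+2g'(t).
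\]
Put $\kappa=|B_1|^{1/d}$. The isoperimetric inequality and the hypothesis yield
\[
 d\kappa\,g^{1-1/d}\leq 2g'+\omega g\leq2g'+\kappa\,g^{1-1/d},
\]
where we used $g^{1/d}\leq\kappa r$. As $d\geq2$, we obtain $(g^{1/d})'\geq\kappa/4$. Now integrate.
\end{proof}

The next lemma takes the place of concentration-compactness.

\begin{lemma}\label{lem:split}
Let $|\Om_n|\leq M$ and $\sup_n\Per(\Om_n)<\infty$. Suppose that for some $\omega\geq1$ and all balls $B$ disjoint from $B_1$,
\begin{equation}\label{eq:inner}
 \Per(\Om_n)\leq\Per(\Om_n\setminus B)+\omega|\Om_n\cap B|.
\end{equation}
Then, along a subsequence, there are $N\geq0$ and $R>0$ such that
\begin{equation}\label{eq:split}
 \Om_n=\bigcup_{i=0}^N(F_n^i+x_n^i),\quad F_n^i\subset B_R,\quad x_n^0=0,\quad |x_n^i-x_n^j|\to\infty\ \ (i\neq j).
\end{equation}
Each $F_n^i$ converges globally to a set $E^i\subset B_R$ of finite perimeter, and $m^i:=|E^i|>0$ for $i\geq1$.
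\end{lemma}

\begin{proof}
Consider points of $\spt\Om_n\setminus B_2$ at mutual distance at least $2$. By Lemma~\ref{lem:dens}, the unit ball about each of them contains volume at least $v:=|B_{1/(4\omega)}|$ of $\Om_n$. So there are at most $M/v$ of them. Take a maximal such family and add the origin. The balls of radius $2$ about these points cover $\Om_n$.

Pass to a subsequence along which the number of points is constant and each mutual distance is bounded or tends to infinity. Staying at bounded distance is an equivalence relation. Choose one point $x_n^i$ from each class, with $x_n^0=0$. If $R-2$ exceeds all the bounded distances, then \eqref{eq:split} holds with $F_n^i=(\Om_n-x_n^i)\cap B_R$. Moreover $|F_n^i|\geq v$ for $i\geq1$. For large $n$ we have $\sum_i\Per(F_n^i)=\Per(\Om_n)$, so compactness in $BV$ provides the limits $E^i$.
\end{proof}

In \eqref{eq:split} the interaction $\D$ between two different pieces tends to zero, and so does $\V(F_n^i+x_n^i)$ for $i\geq1$.

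The same lemmas give existence. The proof of Theorem~\ref{thm:main} does not depend on the following argument.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By the direct method, $J(F):=\E_Z(F)+(\lambda+1)(M-|F|)$ has a minimizer $\Om_n$ among the sets $F\subset B_n$ with $|F|\leq M$. Testing with $G\cap B_n$, where $|G|=M$, and using \eqref{eq:cut}, we find $\limsup J(\Om_n)\leq e_Z(M)$. By \eqref{eq:basic} and \eqref{eq:pen}, the perimeters are therefore bounded and $|\Om_n|\to M$. Testing with $\Om_n\setminus B$ gives \eqref{eq:inner} with $\omega=\lambda+1+Z$. So Lemma~\ref{lem:split} applies.

Suppose that $N\geq1$, and move $F_n^1$ from $x_n^1$ to a fixed point $w$ with $|w|>2R$. This is admissible for large $n$. By \eqref{eq:add}, it changes $J$ by at most
\[
 m^1\Big(\frac{2M}{(|w|-2R)^s}-\frac{Z}{(|w|+R)^p}\Big)+o(1).
\]
Since $p<s$, the bracket is negative if $|w|$ is large, which contradicts minimality. Hence $N=0$ and $\Om_n\to E^0$ globally. Then $|E^0|=M$ and $\E_Z(E^0)\leq e_Z(M)$.
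\end{proof}

\section{The limit $Z\to0$}

For part (d) we quote the standard regularity theory. Let $\omega r\leq1$. A set $A$ of finite perimeter is an \emph{$(\omega,r)$-minimizer} in an open set $\mathcal O$ if
\[
 \Per(A)\leq\Per(F)+\omega|A\triangle F|
\]
whenever $A\triangle F\Subset\mathcal O\cap B_t(x)$ for some $x$ and some $t<r$.

\begin{lemma}[{\cite[Theorems 21.8 and 21.14]{Maggi}, \cite[Section 4]{CLM}}]\label{lem:reg}
Let $\alpha\in(0,1)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $A$ is an $(\omega,r)$-minimizer in $\mathcal O$, then $\partial A\cap\mathcal O$ is Lebesgue null and $\partial^*A\cap\mathcal O$ is a $C^{1,\alpha}$ hypersurface.
\item If $(\omega,r)$-minimizers $A_n$ in $\mathcal O$ converge locally to a set $A$ of finite perimeter, then $A$ is an $(\omega,r)$-minimizer in $\mathcal O$, and $\partial^*A_n\to\partial^*A$ locally in $C^{1,\alpha}$ in the following sense. Every point of $\partial A\cap\mathcal O$ is a limit of points $z_n\in\partial A_n$, and every cluster point in $\mathcal O$ of such a sequence lies on $\partial A$. Near each point of $\partial^*A\cap\mathcal O$, the boundaries $\partial A_n$ are eventually graphs, which converge in $C^{1,\alpha}$ to the graph $\partial A$.
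\end{enumerate}
\end{lemma}

The last assertion follows from the continuity of the excess \cite[Proposition 22.6]{Maggi}, the uniform graph estimates in \cite[Theorem 4.1]{CLM}, and the Arzel\`a--Ascoli theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $Z_n\leq1$. By Lemma~\ref{lem:dil}, the perimeters of the $\Om_n$ are bounded and \eqref{eq:inner} holds with $\omega=\Lambda+1$. Lemma~\ref{lem:split} gives the decomposition \eqref{eq:split}, and with it (a) and $\sum_im^i=M$.

\step{1}{The central droplet is not empty.}
A translation of $\Om_n$ affects only the attraction. So for every $i$ and every $a\in\Rd$, minimality gives $\V(\Om_n)\geq\V(\Om_n-x_n^i-a)\geq\V(F_n^i-a)$. In the limit,
\begin{equation}\label{eq:center}
 \V(E^0)\geq\V(E^i-a).
\end{equation}
Some $E^i$ has positive volume, and therefore $m^0>0$.

\step{2}{The shapes.}
Let $|G|=m^i$ and $r>0$. In \eqref{eq:split}, replace $F_n^i$ by $G\cap B_r$, and apply \eqref{eq:pen} to the new set. Expand both energies by \eqref{eq:add}. The interactions between pieces and the attraction tend to zero, and the terms $\E_0(F_n^j)$ with $j\neq i$ cancel. What remains is
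\[
 \E_0(F_n^i)\leq\E_0(G\cap B_r)+\lambda|G\setminus B_r|+o(1).
\]
By lower semicontinuity and \eqref{eq:cut}, $\E_0(E^i)\leq\E_0(G)+\lambda|G\setminus B_r|$. Letting $r\to\infty$ proves (b).

\step{3}{The positions.}
We may assume that $N\geq1$. Put $L_n:=Z_n^{-1/(s-p)}$, so that $Z_nL_n^{-p}=L_n^{-s}$, and let $\xi_n^i:=x_n^i/L_n$. Place the same pieces $F_n^i$ at the points $L_n\eta_i$, where $\eta\in\Sigma_N$ and $L_n|\eta_i-\eta_j|>2R$ for $i\neq j$. By \eqref{eq:add}, the resulting set has energy exactly
\[
 \sum_{i=0}^N\E_0(F_n^i)-Z_n\V(F_n^0)+L_n^{-s}\,\Phi_n(\eta),
\]
where
\[
 \Phi_n(\eta):=\sum_{i\neq j}\int_{F_n^i}\!\int_{F_n^j}\frac{du\,dv}{|\eta_i-\eta_j+(u-v)/L_n|^s}
 -\sum_{i=1}^N\int_{F_n^i}\frac{du}{|\eta_i+u/L_n|^p}.
\]
Hence $\Phi_n(\xi_n)\leq\Phi_n(\eta)$. Suppose that $\eta$, which may depend on $n$, satisfies $L_n|\eta_i-\eta_j|\to\infty$ for all $i\neq j$, as $\xi_n$ does. Since $|u|,|v|<R$ and $|F_n^i|\to m^i>0$, each term of $\Phi_n(\eta)$ is then $1+o(1)$ times the corresponding term of $\FNm(\eta)$.

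Along a subsequence, each $\xi_n^j$ converges to some $y_j\in\Rd\cup\{\infty\}$. Fix $i\geq1$. Since $p<s$, there is a point $w\in\Rd$, different from all the $y_j$, so far out that
\[
 2c:=\frac1{|w|^p}-2\sum_{j\neq i}\frac{m^j}{|w-y_j|^s}>0 .
\]
Here terms with $y_j=\infty$ are zero. Compare $\xi_n$ with the configuration in which $\xi_n^i$ alone is replaced by $w$. The terms of $\Phi_n$ that do not involve $i$ cancel exactly. Dividing the others by $m^i$, we obtain
\[
 (2+o(1))\sum_{j\neq i}\frac{m^j}{|\xi_n^i-\xi_n^j|^s}-\frac{1+o(1)}{|\xi_n^i|^p}\leq-2c+o(1).
\]
Thus, for large $n$,
\begin{equation}\label{eq:key}
 c+\sum_{j\neq i}\frac{m^j}{|\xi_n^i-\xi_n^j|^s}\leq\frac{2}{|\xi_n^i|^p}.
\end{equation}
The constant $c$ shows that $y_i\neq\infty$. The term $j=0$ gives $|\xi_n^i|^{s-p}\geq m^0/2$, so $y_i\neq0$ by Step~1. The right side of \eqref{eq:key} is therefore bounded, and the other terms show that $y_i\neq y_j$.

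So $y=(y_0,\dots,y_N)$ consists of distinct points of $\Rd$. For any $\eta\in\Sigma_N$ consisting of distinct points,
\[
 \FNm(y)=\lim_n\Phi_n(\xi_n)\leq\lim_n\Phi_n(\eta)=\FNm(\eta).
\]
This proves (c).

\step{4}{The boundaries.}
Let $\delta>0$. By \eqref{eq:almost}, every $\Om_n$ is an $(\omega,r)$-minimizer in $\{|x|>\delta\}$, with $\omega=\Lambda+\delta^{-p}$ and any $r\leq1/\omega$ such that $|B_r|\leq M$. For $i\geq1$, the translates $\Om_n-x_n^i$ are thus eventually $(\omega,r)$-minimizers in any fixed ball. Since $\Om_n-x_n^i\to E^i$ locally for every $i$, Lemma~\ref{lem:reg} gives (d). It also gives $|\partial E^i|=0$, so that $E^i$ agrees almost everywhere with the compact set $\spt E^i$.
\end{proof}

\begin{remark}
The sets $E^i$ form a generalized minimizer in the sense of \cite{KMN}. Indeed, by \eqref{eq:add} and \eqref{eq:basic},
\[
 e_0(M)\leq\lim_n\E_0\Big(\bigcup_i(E^i+x_n^i)\Big)=\sum_i\E_0(E^i)\leq\liminf_n\E_{Z_n}(\Om_n)\leq e_0(M).
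\]
\end{remark}

We end with the supplement to (d).

\begin{proof}[Proof of Proposition~\ref{prop:nucleus}]
Suppose first that $B_{2\delta}\subset E^0$ for some small $\delta>0$. For $F\supset\Om_n$ the last term of \eqref{eq:almost} vanishes. So Lemma~\ref{lem:dens} applies to $\Om_n^c$ at every point of its support, with $\omega=\Lambda$. A point of $B_\delta\cap\spt\Om_n^c$ would give $|B_{2\delta}\setminus\Om_n|\geq|B_{\delta/4}|$, which is false for large $n$. Hence $B_\delta\subset\Om_n$.

It remains to show that $0$ is an interior point of $E^0$. By \eqref{eq:center},
\[
 f(a):=\V(E^0)-\V(E^0-a)\geq0 .
\]
If $E^0$ is a ball, this forces it to be centered at the origin.

Now let $\beta:=d-p\in(0,2)$. The second differences of $|x|^{-p}$ are then integrable, and scaling gives $f(a)\leq f(a)+f(-a)\leq C|a|^\beta$. Take $0\leq\varphi\in C_c^\infty(\Rd)$ with $\int\varphi>0$, and let $\psi=-(-\Delta)^{\beta/2}\varphi$. We use the following standard facts \cite[Section I.1]{La}, in which $c_1,c_2>0$ depend only on $d$ and $p$. The function $\psi$ is bounded and has integral zero, it equals $c_1\,\varphi*|x|^{-d-\beta}$ off the support of $\varphi$, and $\varphi=-c_2\,\psi*|x|^{-p}$. Therefore, for $t>0$,
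\[
 \int_{E^0/t}\varphi\,dx=c_2\int_{\Rd} f(a)\,t^{-d-\beta}\psi(a/t)\,da .
\]
Let $t\to0$. The left side stays bounded. On the right, the integrand can be negative only where $|a|=O(t)$, and this region contributes $O(1)$. Fatou's lemma then gives $I:=\int f(a)|a|^{-d-\beta}\,da<\infty$, and $I>0$ because $f\not\equiv0$. By dominated convergence, the right side tends to $c_1c_2I\int\varphi$. Thus $\chi_{E^0/t}$ converges weakly to a positive constant.

By (b), inequality \eqref{eq:almost} holds for $E^0$ with $Z=0$ and with $m^0$ in place of $M$. Testing it with $E^0\setminus B_t$ shows that the perimeter of $E^0$ in $B_t$ is $O(t^{d-1})$. So the sets $E^0/t$ converge locally along a subsequence, and the constant must be $1$. Hence $|B_t\setminus E^0|=o(t^d)$. Lemma~\ref{lem:dens}, applied to the complement of $E^0$, now shows that $E^0$ contains a ball about the origin.
\end{proof}

\begin{remark}\label{rem:nucleus}
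Let $p>1$. If $\Om_n$ missed a neighborhood of the origin, adding $B_t$ to it would contradict \eqref{eq:pen} for small $t$, since the gain is of order $Z_nt^{d-p}$ and the cost is $O(t^{d-1})$. So $0\in\spt\Om_n$ for every $n$, and the boundaries can converge near the origin only if $0\in E^0$. By \eqref{eq:center}, this requires the Riesz potential $a\mapsto\V(E^0-a)$ to attain its maximum on $E^0$. For $p\leq d-2$ we do not know how to prove this without information on the shape of $E^0$.
\end{remark}

\end{document}
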